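\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\newtheorem*{thmfinal}{Main Theorem \ref{finalthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\bw}{\mathbf{w}}

\title[Henson graphs via variable words]{Big Ramsey degrees of Henson graphs\\ via variable words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrinen proved that for every $k\ge 3$, the $k$-clique-free Henson graph has finite big Ramsey degrees. We give a short proof of her theorem. Vertices are coded by words over $\{0,\dots,k-2\}$, and adjacency by an inequality which rules out $k$-cliques. The theorem then follows from one application of a classical Ramsey theorem for variable words, whose brief proof is included. Neither forcing nor a Ramsey theorem for trees is used.
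\end{abstract}

\maketitle

\section{Overview}

Suppose that the copies of a finite graph inside a countable graph are finitely colored. One can rarely find a copy of the whole graph on which only one color is left, but one can often bound the number of colors that are left. For $k\ge3$, let $\cH_k$ be the Henson graph, the countable ultrahomogeneous graph which is universal for countable $K_k$-free graphs.

\begin{question}\label{q.main}
Let $\A$ be a finite $K_k$-free graph. Is there a number $T$ such that every finite coloring of the copies of $\A$ in $\cH_k$ takes at most $T$ colors inside some copy of $\cH_k$?
\end{question}

Dobrinen showed that the answer is yes, first for $k=3$ \cite{D20} and then for all $k$ \cite{D23}. For $k=3$, Hubi\v{c}ka \cite{Hub} found a short proof from a classical partition theorem for words. For $k\ge4$, the proofs known to us all begin by developing a new Ramsey theorem for trees.

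This paper gives a short proof by words for every $k$. The main device is a counter. Each vertex is a sequence of numbers, and a later neighbor of a vertex must contain a block that exceeds the pointwise minimum of the two sequences. Along a clique some entry therefore grows by one at each vertex, and allowing only entries below $k-1$ forbids $K_k$. Copying entries does not disturb this mechanism, so we may use variable words whose constant letters are instructions to copy.

\section{Introduction}

The model for Question \ref{q.main} is the following result.

\begin{thm}[Ramsey, \cite{Ramsey}]
Every finite coloring of the $m$-element subsets of $\bN$ is constant on the $m$-element subsets of some infinite set.
\end{thm}

Throughout, a \emph{copy} is an isomorphic induced subgraph, and embeddings preserve both edges and non-edges.

\begin{defn}[\cite{KPT}]
The \emph{big Ramsey degree} $T(\A,\cH_k)$ is the least $T$ as in Question \ref{q.main}, if there is one. If it exists for every finite $K_k$-free graph $\A$, then $\cH_k$ has \emph{finite big Ramsey degrees}.
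\end{defn}

\subsection{Earlier work}

The big Ramsey degrees of the rationals \cite{Devlin} and of the Rado graph \cite{Sauer06} can be bounded using Milliken's theorem on strong trees \cite{Milliken}. For Henson graphs, vertex colorings were settled by Komj\'ath and R\"odl \cite{KR} and by El-Zahar and Sauer \cite{ES}, and edge colorings of $\cH_3$ by Sauer \cite{Sauer98}. Dobrinen's general theorem \cite{D20,D23} rests on analogues of Milliken's theorem for strong coding trees, proved by forcing and the Erd\H{o}s--Rado Theorem.

Zucker \cite{Zucker} simplified the trees and the forcing, and extended the result to finitely constrained binary free amalgamation classes. The exact degrees were characterized in \cite{Exact}. Balko, Chodounsk\'y, Dobrinen, Hubi\v{c}ka, Kone\v{c}n\'y, Ne\v{s}et\v{r}il and Zucker \cite{Succ} removed the set-theoretic forcing by proving an abstract Ramsey theorem for trees with a successor operation. Recently, Cholak, Dobrinen and Towsner \cite{CDT} recast the forcing on coding trees in arithmetic. See \cite{Survey} for a survey.

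The proof closest to ours is that of Hubi\v{c}ka \cite{Hub}. He defines a universal triangle-free graph on words which is invariant under substitution into parameter words, and applies the Carlson--Simpson Theorem \cite{CS}. As noted in \cite[Section 10]{Poset}, the regular trees underlying that method meet a limitation at $K_4$.

\subsection{The main theorem and the sources of its proof}

We prove Dobrinen's theorem with an explicit, though crude, bound.

\begin{thmfinal}
For every $k\ge3$, the Henson graph $\cH_k$ has finite big Ramsey degrees. If $\A$ is a $K_k$-free graph on $m\ge1$ vertices and $\alpha=(k-1)^m$, then
$T(\A,\cH_k)\le \alpha^{\alpha(\alpha+m)}(\alpha+m)^m$.
\end{thmfinal}

The proof assumes only the universality of $\cH_k$ and the textbook facts about ultrafilters listed in Subsection \ref{subsec.uf}.

Several of its ideas come from earlier work. We follow \cite{Hub} in passing to a universal graph on words and in counting the first occurrences of columns. Our weights are a numerical form of the pre-cliques of \cite{D23} and the ages of \cite{Zucker}. The idea of inserting witnesses ahead of each vertex comes from \cite{D20,D23,Zucker}, and duplication of earlier levels is central to \cite{CS,Succ}. Theorem \ref{thm.Carlson} is a weak variant of a theorem of Carlson \cite{Carlson}, proved by the standard method of \cite{FK,BBH,Blass}, and we claim no novelty for it.

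What we believe to be new is the graph of Definition \ref{defn.G} and its reduction to that theorem. The graph is not required to be invariant under substitutions. We construct just one copy of $\cH_k$ from a given sequence of variable words, and arrange that coding a vertex uses only columns which are already present.

\subsection{Outline}

Section \ref{sec.back} contains background. The proof then has three phases. In Section \ref{sec.code} we define a $K_k$-free graph $\bG_k$, and show that every sequence $\bw$ of variable words yields a copy of $\cH_k$ in $\bG_k$. Section \ref{sec.Ramsey} proves the Ramsey theorem which will select $\bw$. In Section \ref{sec.types} we show that each $m$-element subset of the copy is determined by a tuple of words drawn from $\bw$ together with one of finitely many types. Section \ref{sec.final} combines these results.

\section{Background on words and ultrafilters}\label{sec.back}

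Fix $k\ge3$ and let $\Sigma=\{0,\dots,k-2\}$. We take $\bN=\{0,1,\dots\}$ as the vertex set of $\cH_k$ and write $\sim$ for its edge relation. Every countable $K_k$-free graph embeds into $\cH_k$ \cite{Henson}. A finite sequence $z$ is a function on $\{0,\dots,|z|-1\}$; thus $\theta\circ z$ is the result of applying a map $\theta$ to each entry of $z$.

\subsection{Variable words as instructions}

Let $M$ be the set of finite words over the alphabet $\bN\cup\{x\}$, a semigroup under concatenation. Let $X$ be the set of \emph{variable words}, those in which $x$ occurs, and let $W=M\setminus X$. For $w\in M$ and $a\in W$, the word $w[a]\in W$ is obtained by replacing every $x$ in $w$ by the word $a$. For $w\in X$, let $e(w)$ be the number of letters preceding the first $x$.

\begin{defn}
Let $z$ and $y$ be nonempty finite sequences with arbitrary entries, and let $w\in M$. The sequence $R(z,w,y)$ is built by starting with $z$ and reading $w$ from left to right.
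\begin{itemize}
\item On reading $x$, append the whole of $y$.
\item On reading $p\in\bN$, append the entry in position $p$ of the sequence built so far, or the entry in position $0$ if there is no position $p$ yet.
\end{itemize}
If $w\in W$, then $y$ plays no role and we write $R(z,w)$.
\end{defn}

The following properties are immediate.

\begin{observation}
Let $w\in X$.
\begin{enumerate}
\item[(R1)] $R(z,w,y)$ extends $z$, and contains $y$ as a block starting at position $|z|+e(w)$. Its entries are exactly the entries of $z$ and of $y$.
\item[(R2)] $\rho\circ R(z,w,y)=R(\rho\circ z,w,\rho\circ y)$ for any map $\rho$ on the entries.
\item[(R3)] If $y=z\circ a$, where $a\in W$ has all letters less than $|z|$, then $R(z,w,y)=R(z,w[a])$.
\item[(R4)] $R(z,wb,y)=R(R(z,w,y),b)$ for every $b\in W$.
\end{enumerate}
\end{observation}

Given a sequence $\bw=\langle w_j:j\in\bN\rangle$ in $X$, let
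\[
\ell_0=1,\qquad \ell_{j+1}=\ell_j+|w_j[a]|,\quad\text{where $a\in W$ is any word of length }\ell_j.
\]
Thus, if $|z|=|y|=\ell_j$, then $|R(z,w_j,y)|=\ell_{j+1}$. Let $F_j\subseteq W$ be the set of words of length $\ell_j$ with all letters less than $\ell_j$. Note that $F_j$ is finite and depends only on $w_0,\dots,w_{j-1}$.

\subsection{Ultrafilters}\label{subsec.uf}

Let $\beta M$ be the compact Hausdorff space of ultrafilters on $M$. We say that \emph{$\cP$-most} words have a property if the set of words having it belongs to $\cP$. The product $\cP\cQ$ is defined by
\[
B\in\cP\cQ\iff\text{for $\cP$-most $w$, for $\cQ$-most $w'$, }\ ww'\in B.
\]
We use the following standard facts; see \cite[Chapters 2--4]{HS}.
\begin{enumerate}
\item The product is associative, and $\cP\mapsto\cP\cQ$ is continuous for each $\cQ$.
\item The ultrafilters containing $W$ form a closed subsemigroup $\beta W$, and those containing $X$ form a closed two-sided ideal $\beta X$.
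\item For $a\in W$, let $\cP[a]$ be the image of $\cP$ under the homomorphism $w\mapsto w[a]$. Then $\cP\mapsto\cP[a]$ is a homomorphism from $\beta M$ to $\beta W$ which is the identity on $\beta W$.
\item (Ellis--Numakura) Every nonempty closed subsemigroup of $\beta M$ contains an idempotent.
\end{enumerate}

\section{Words coding Henson graphs}\label{sec.code}

\subsection{The graph $\bG_k$}

\begin{defn}\label{defn.G}
The vertices of $\bG_k$ are the pairs $(s,h)$, where $s$ is a nonempty finite sequence in $\Sigma$ and $h\in\bN$. If $|s|<|t|$, then $(s,h)$ and $(t,g)$ are adjacent exactly when $h+|s|\le|t|$ and
\begin{equation}\label{eq.edge}
t(h+p)>\min\{s(p),t(p)\}\quad\text{for all }p<|s|.
\end{equation}
There are no other edges.
\end{defn}

\begin{lem}\label{lem.free}
The graph $\bG_k$ is $K_k$-free, and so it embeds into $\cH_k$.
\end{lem}

\begin{proof}
Suppose that the vertices $(s_i,h_i)$, $i<k$, form a clique, where $|s_0|<\dots<|s_{k-1}|$. Let $p_0=0$ and $p_{i+1}=h_i+p_i$. We show by induction on $i$ that
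\[
p_i<|s_j|\quad\text{and}\quad s_j(p_i)\ge i\qquad\text{whenever }i\le j<k.
\]
This is clear for $i=0$. If it holds for $i$, then for $i<j<k$ we have $p_{i+1}<h_i+|s_i|\le|s_j|$, and \eqref{eq.edge} gives $s_j(p_{i+1})>\min\{s_i(p_i),s_j(p_i)\}\ge i$. In particular $s_{k-1}(p_{k-1})\ge k-1$, whereas the entries of $s_{k-1}$ lie in $\Sigma$.
\end{proof}

\subsection{Weights}

\begin{defn}
A \emph{weight} is a function $c:\bN\to\bN$ such that
\[
|Q|+\min_{v\in Q}c(v)\le k-1\quad\text{for every nonempty clique $Q$ of }\cH_k.
\]
For a vertex $u$ and a weight $c$, define
\[
(D_uc)(v)=\begin{cases}1+\min\{c(u),c(v)\}&\text{if }v\sim u,\\ 0&\text{otherwise.}\end{cases}
\]
\end{defn}

The zero function is a weight because $\cH_k$ is $K_k$-free. Taking $Q$ to be a single vertex shows that every weight has its values in $\Sigma$.

\begin{lem}\label{lem.weight}
If $c$ is a weight, then so is $D_uc$. Moreover, $D_u^3c=D_u^2c$.
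\end{lem}

\begin{proof}
Let $Q$ be a nonempty clique. If some member of $Q$ is not adjacent to $u$, then $|Q|+\min_QD_uc=|Q|\le k-1$. Otherwise $Q'=Q\cup\{u\}$ is a clique of size $|Q|+1$, and
\[
|Q|+\min_QD_uc=|Q'|+\min_{Q'}c\le k-1.
\]
Since $(D_uc)(u)=0$, the weight $D_u^2c$ is the characteristic function of the neighborhood of $u$, whatever $c$ may be. This gives the second assertion.
\end{proof}

\subsection{The copy of $\cH_k$ built from a sequence of variable words}\label{subsec.copy}

Let $\bw=\langle w_j:j\in\bN\rangle$ be any sequence in $X$. We build finite sequences of weights $z_0,z_1,\dots$, each extending the previous one. One may picture $z_j$ as a matrix whose columns are weights and whose rows are indexed by the vertices of $\cH_k$.

Let $z_0$ have the zero weight as its only entry. At \emph{step $j$} we choose a map $\theta_j$ from weights to weights and put
\begin{equation}\label{eq.step}
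z_{j+1}=R(z_j,\,w_j,\,\theta_j\circ z_j).
\end{equation}
Hence $|z_j|=\ell_j$. The steps are grouped into finite rounds, one for each vertex $u=0,1,2,\dots$ in turn. Let $C$ be the set of entries of the current sequence at the start of round $u$, and let
\[
C'=C\cup D_u(C)\cup D_u^2(C).
\]
By Lemma \ref{lem.weight}, $C'$ is a nonempty finite set of weights closed under $D_u$. The round has two parts.
\begin{enumerate}
\item For each $c\in C'$, perform one step in which $\theta_j$ is the constant map with value $c$. Call these \emph{witnessing steps}.
\item Then perform one step with $\theta_j=D_u$. Call this the \emph{coding step} of $u$, and denote its index by $j(u)$.
\end{enumerate}
By (R1), the set of entries of $z_{j(u)}$ is exactly $C'$. Therefore
\begin{equation}\label{eq.closed}
\text{every entry of $D_u\circ z_{j(u)}$ is already an entry of $z_{j(u)}$.}
\end{equation}

The vertex $u$ is coded by its row in $z_{j(u)}$, together with the position where the block $D_u\circ z_{j(u)}$ is about to be written. That is, let $\varphi_\bw(u)=(s_u,h_u)$, where
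\[
s_u=\langle z_{j(u)}(p)(u):p<\ell_{j(u)}\rangle
\qquad\text{and}\qquad
h_u=\ell_{j(u)}+e(w_{j(u)}).
\]

\begin{lem}\label{lem.emb}
The map $\varphi_\bw$ is an embedding of $\cH_k$ into $\bG_k$.
\end{lem}

\begin{proof}
Let $u<v$. Then $|s_u|<|s_v|$, so $\varphi_\bw(u)\ne\varphi_\bw(v)$. By (R1), $z_{j(v)}$ extends $z_{j(u)}$ and contains the block $D_u\circ z_{j(u)}$ starting at position $h_u$. So $h_u+|s_u|\le|s_v|$. For $p<|s_u|$ and $c=z_{j(u)}(p)$, we have
\[
s_u(p)=c(u),\qquad s_v(p)=c(v),\qquad s_v(h_u+p)=(D_uc)(v).
\]
By the definition of $D_u$, the inequality in \eqref{eq.edge} holds for every $p$ if $u\sim v$, and fails for every $p$ otherwise.
\end{proof}

\section{A Ramsey theorem for variable words}\label{sec.Ramsey}

\begin{defn}
A tuple $(\nu_0,\dots,\nu_{r-1})$ of variable words is \emph{drawn from} $\bw$ if there are indices $0=j_0<j_1<\dots<j_r$ and words $a_j\in F_j$ such that
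\begin{equation}\label{eq.drawn}
\nu_i=w_{j_i}\;w_{j_i+1}[a_{j_i+1}]\;\cdots\;w_{j_{i+1}-1}[a_{j_{i+1}-1}]\qquad(i<r).
\end{equation}
We then also say that it is drawn from the initial segment $\langle w_j:j<j_r\rangle$. In particular, the empty tuple is drawn from the empty segment.
\end{defn}

\begin{thm}[cf.\ Carlson, \cite{Carlson}]\label{thm.Carlson}
For every $n\ge1$ and every finite coloring $f$ of $X^n$, there is a sequence $\bw$ in $X$ such that all $n$-tuples drawn from $\bw$ have the same color.
\end{thm}

\begin{lem}\label{lem.uf}
There are $\cU\in\beta W$ and $\cV\in\beta X$ such that $\cU\cU=\cU$, $\cV\cU=\cV$, and $\cV[a]=\cU$ for all $a\in W$.
\end{lem}

\begin{proof}
By compactness and Zorn's Lemma, $\beta W$ has a minimal nonempty closed left ideal $I$. By minimality, $(\beta W)\cP=I$ for every $\cP\in I$. Take an idempotent $\cU\in I$, and then an idempotent $\cE$ in the closed subsemigroup $(\beta X)\cU$ of $\beta X$. Let $\cV=\cU\cE\in\beta X$. Since $\cE\cU=\cE$, we have $\cV\cU=\cV$.

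Let $a\in W$. Then $\cE[a]$ is idempotent, and $\cE[a]=\cE[a]\,\cU\in I$. So $\cU=\cQ\,\cE[a]$ for some $\cQ\in\beta W$, and
$\cV[a]=\cU\,\cE[a]=\cQ\,\cE[a]\,\cE[a]=\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Carlson}]
Take $\cU,\cV$ as in Lemma \ref{lem.uf}. Extend $f$ to tuples of length less than $n$ by downward recursion: $f(\vec\nu)$ is the value of $f(\vec\nu,w)$ for $\cV$-most $w$. Let $\varepsilon$ be the color of the empty tuple.

For a nonempty tuple $\vec\nu$ and $b\in W$, let $\vec\nu b$ be the result of appending $b$ to the last word of $\vec\nu$. Call a nonempty tuple $\vec\nu$ of length at most $n$ \emph{good} if $f(\vec\nu)=\varepsilon$ and $f(\vec\nu b)=\varepsilon$ for $\cU$-most $b$. The empty tuple is also good. Suppose that $\vec\nu$ is good.
\begin{enumerate}
\item[(a)] If $\vec\nu$ has length less than $n$, then $(\vec\nu,w)$ is good for $\cV$-most $w$. Indeed, $f(\vec\nu,w)=\varepsilon$ for $\cV$-most $w$. Since $\cV=\cV\cU$, it follows that for $\cV$-most $w$, for $\cU$-most $b$, also $f(\vec\nu,wb)=\varepsilon$.
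\item[(b)] If $\vec\nu$ is nonempty and $a\in W$, then $\vec\nu\,w[a]$ is good for $\cV$-most $w$. Indeed, $\cU=\cU\cU$ implies in the same way that $\vec\nu b$ is good for $\cU$-most $b$, and $\cV[a]=\cU$.
\end{enumerate}

Suppose that $w_0,\dots,w_{j-1}$ have been chosen so that all tuples of length at most $n$ drawn from this segment are good. There are finitely many such tuples $\vec\nu$, and the finite set $F_j$ is already determined. So we can choose one word $w_j$ which satisfies (a) and (b), where they apply, for all these $\vec\nu$ and all $a\in F_j$. Every tuple of length at most $n$ drawn from $w_0,\dots,w_j$ has the form $(\vec\nu,w_j)$ or $\vec\nu\,w_j[a]$ for such $\vec\nu$ and $a$, and is therefore good. This completes the recursion. All $n$-tuples drawn from the resulting sequence $\bw$ have color $\varepsilon$.
\end{proof}

\section{Types of finite sets of vertices}\label{sec.types}

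Fix $m\ge1$, and let $\alpha=|\Sigma^m|=(k-1)^m$ and $n=\alpha+m$. We now look at only $m$ rows of the construction in Subsection \ref{subsec.copy}. On these rows, all but $n$ of the steps will merely copy earlier columns. A type records what the remaining steps do.

\begin{defn}\label{defn.type}
A \emph{type} is a sequence $\tau=(\eta_0,\dots,\eta_{n-1};\,i_0,\dots,i_{m-1})$ of maps $\eta_i:\Sigma^m\to\Sigma^m$ and indices $i_r<n$. Given a type $\tau$ and $\vec\nu\in X^n$, define sequences $\zeta_i$ with entries in $\Sigma^m$ by
\[
\zeta_0=\langle(0,\dots,0)\rangle,\qquad \zeta_{i+1}=R(\zeta_i,\,\nu_i,\,\eta_i\circ\zeta_i)\quad(i<n).
\]
Let $\tau(\vec\nu)$ be the $m$-tuple of vertices of $\bG_k$ whose $r$-th term is
\[
\bigl(\pi_r\circ\zeta_{i_r},\ |\zeta_{i_r}|+e(\nu_{i_r})\bigr),
\]
where $\pi_r:\Sigma^m\to\Sigma$ is the $r$-th projection, $r<m$.
\end{defn}

There are $\alpha^{\alpha n}n^m$ types. Note that $\tau(\vec\nu)$ is defined without reference to $\bw$.

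\begin{lem}\label{lem.types}
Let $\bw$ be any sequence in $X$, and let $v_0<\dots<v_{m-1}$ be vertices of $\cH_k$. Then there are a type $\tau$ and an $n$-tuple $\vec\nu$ drawn from $\bw$ such that
\[
(\varphi_\bw(v_0),\dots,\varphi_\bw(v_{m-1}))=\tau(\vec\nu).
\]
\end{lem}

\begin{proof}
For a weight $c$, let $\rho(c)=(c(v_0),\dots,c(v_{m-1}))\in\Sigma^m$. Put $z'_j=\rho\circ z_j$ and $y'_j=\rho\circ\theta_j\circ z_j$. By \eqref{eq.step} and (R2),
\[
z'_{j+1}=R(z'_j,w_j,y'_j).
\]
Call step $j$ \emph{new} if some entry of $y'_j$ is not an entry of $z'_j$. By (R1), a new step enlarges the set of entries, so there are at most $\alpha-1$ new steps. By \eqref{eq.closed}, all of them are witnessing steps. Step $0$ is a witnessing step, and there are infinitely many others. Hence we may choose a set $J$ consisting of
\begin{itemize}
\item the $m$ coding steps $j(v_0),\dots,j(v_{m-1})$, and
\item exactly $\alpha$ witnessing steps, including step $0$ and every new step.
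\end{itemize}
List $J$ as $0=j_0<\dots<j_{n-1}$, and let $j_n=j_{n-1}+1$.

Suppose that $j\notin J$. Then step $j$ is not new, and $|y'_j|=|z'_j|=\ell_j$. So $y'_j=z'_j\circ a_j$ for some $a_j\in F_j$, and (R3) gives
\begin{equation}\label{eq.old}
z'_{j+1}=R(z'_j,w_j[a_j]).
\end{equation}

Suppose that $j=j_i$, where $i<n$. Then $\rho(\theta_j(c))$ depends on $c$ only through $\rho(c)$. This is trivial if $\theta_j$ is constant. If $\theta_j=D_{v_r}$, it holds because $(D_{v_r}c)(v_q)$ depends on $c$ only through $c(v_r)$ and $c(v_q)$. So there is a map $\eta_i:\Sigma^m\to\Sigma^m$ with $\rho\circ\theta_j=\eta_i\circ\rho$, and
\begin{equation}\label{eq.crit}
z'_{j+1}=R(z'_j,\,w_j,\,\eta_i\circ z'_j).
\end{equation}

Define $\vec\nu$ by \eqref{eq.drawn} from these $j_i$ and $a_j$. Let $\tau$ consist of these maps $\eta_i$ and the indices $i_r$ with $j_{i_r}=j(v_r)$. By \eqref{eq.old}, \eqref{eq.crit} and (R4),
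\[
z'_{j_{i+1}}=R(z'_{j_i},\,\nu_i,\,\eta_i\circ z'_{j_i})\qquad(i<n).
\]
Since $z'_0=\zeta_0$, induction gives $z'_{j_i}=\zeta_i$ for all $i$. Thus $\pi_r\circ\zeta_{i_r}=s_{v_r}$. Finally, $\nu_{i_r}$ begins with the variable word $w_{j(v_r)}$, so $|\zeta_{i_r}|+e(\nu_{i_r})=h_{v_r}$.
\end{proof}

\section{Finite big Ramsey degrees for all Henson graphs}\label{sec.final}

\begin{mainthm}\label{finalthm}
For every $k\ge3$, the Henson graph $\cH_k$ has finite big Ramsey degrees. If $\A$ is a $K_k$-free graph on $m\ge1$ vertices and $\alpha=(k-1)^m$, then
$T(\A,\cH_k)\le \alpha^{\alpha(\alpha+m)}(\alpha+m)^m$.
\end{mainthm}

\begin{proof}
Let $\chi$ be a finite coloring of the copies of $\A$ in $\cH_k$. By Lemma \ref{lem.free}, fix an embedding $\iota:\bG_k\to\cH_k$. If $\iota$ maps the terms of an $m$-tuple of vertices of $\bG_k$ onto a copy of $\A$, let $\chi'$ give the tuple the color of that copy. Give all other $m$-tuples one extra color.

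With $n=\alpha+m$, define a finite coloring of $X^n$ by
\[
f(\vec\nu)=\langle\chi'(\tau(\vec\nu)):\tau\text{ is a type}\rangle.
\]
By Theorem \ref{thm.Carlson}, there is a sequence $\bw$ such that $f$ has a constant value $\langle\varepsilon_\tau:\tau\text{ is a type}\rangle$ on the $n$-tuples drawn from $\bw$. By Lemma \ref{lem.emb}, the image $\cH'$ of $\iota\circ\varphi_\bw$ is a copy of $\cH_k$ in $\cH_k$. By Lemma \ref{lem.types}, each copy of $\A$ in $\cH'$ is the $\iota$-image of $\tau(\vec\nu)$ for some type $\tau$ and some $n$-tuple $\vec\nu$ drawn from $\bw$. Its color is therefore $\varepsilon_\tau$. So the number of colors on the copies of $\A$ in $\cH'$ is at most the number of types, which is $\alpha^{\alpha n}n^m$.
\end{proof}

\section{Future Directions}

We have made no attempt to keep the number of types small. The argument does not recover the finer bounds of \cite{D23} or the exact degrees of \cite{Exact}. It would be interesting to know whether a more economical choice of witnessing steps leads to the exact values. Since we use ultrafilters, the argument also does not give the computability bounds of \cite{CDT}.

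The clique condition entered only in Section \ref{sec.code}. The rest of the proof used that the alphabet is finite, that the rule $D_u$ reads only two rows at a time, and that finitely many weights generate a finite set under $D_u$. This suggests looking for rules of the same kind for other forbidden configurations, beginning with the classes treated in \cite{Zucker}.

\end{document}
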